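# Frobenius base changes control all base changes: a proof by the chain rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(X,\Delta)\to C$ be a family of pairs over a smooth curve in characteristic $p>0$. We give a short proof that if all its Frobenius base changes are locally stable, then so is every finite base change. This contains the theorems of Hu–Zong and of Posva. The proof rests on one inequality between three log discrepancies, obtained by differentiating a polynomial identity and its $p$-th power.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p>0$. Let $C$ be a smooth connected $k$-curve, or its germ at a closed point, and put $K=k(C)$. We consider a flat separated morphism $f\colon X\to C$, essentially of finite type, and a $\mathbb Q$-divisor $\Delta$ on $X$ satisfying:

> $(*)$ $X$ is normal, $K_X+\Delta$ is $\mathbb Q$-Cartier, the generic fibre of $f$ is geometrically integral, and $f$ is smooth at all points of codimension at most one in $X$.

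For a finite extension $L/K$, let $C_L$ be the normalization of $C$ in $L$, and let $(X_L,\Delta_L)$ be the base change to $C_L$. We say that the family is *locally stable over $L$* if $(X_L,\Delta_L+X_{L,c})$ is log canonical for every closed point $c\in C_L$. The fields $L=K^{1/p^n}$ give the base changes by the iterates of the $k$-linear Frobenius.

**Theorem 1.** *Assume $(*)$. If the family is locally stable over $K^{1/p^n}$ for every $n\ge1$, then it is locally stable over every finite extension of $K$.*

Strongly locally stable families in the sense of [BP] satisfy $(*)$; the definition is recalled in §4. We therefore obtain the main theorem of [P], including its version for pairs [P, §5].

**Corollary 2.** *Let $(X,\Delta)\to C$ be strongly locally stable, and suppose that all its Frobenius base changes are strongly locally stable. Then so is its base change along any finite cover $C'\to C$ of smooth curves or germs. In particular, this holds for Artin–Schreier covers.*

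### Previous work

The reduction of wild covers of degree $p$ to purely inseparable covers is due to Hu and Zong [HZ1], who argued by successive partial normalizations. Posva [P] reproved the Artin–Schreier case and allowed a boundary. His proof uses ramification invariants of degree $p$ extensions, a division into eventually tame and "stubborn" divisors, and $n$-foliations. Benozzo and Posva [BP] proved descent results and reduced arbitrary covers to Frobenius covers, under a hypothesis that ranges over all families.

The simplest earlier proof that I know is in the November 2026 revision [HZ2] of Hu and Zong's paper. It treats a single family and arbitrary covers, with $\Delta=0$. It has four ingredients [HZ2, §1.3]:

1. monotonicity of log discrepancies under Frobenius base change, deduced from the adjunction formula for $1$-foliations;
2. a discrepancy formula for separable covers, involving the differents of the curve cover and of the extension of divisorial valuation rings;
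3. control of these terms, and of ramification indices and fibre multiplicities, along the Frobenius tower;
4. factorization of a general cover into separable and inseparable parts.

### What is new

We replace all four ingredients by one inequality. Write $A(L)$ for the log discrepancy of a fixed valuation on the family over $L$, as defined in §2. Lemma 3 states that
$$p\,A(L^{1/p})\le A(L)+(p-1)\,A(L')\qquad\text{for every finite extension }L'/L.$$
The case $L'=L$ is ingredient 1, which we reprove. The new observation is that a direct proof of that case handles an arbitrary $L'$ with no additional work, so ingredients 2–4 become unnecessary.

The proof uses no foliations, differents or ramification data of the given cover. It treats separable and inseparable covers, tame and wild divisors, and horizontal and vertical divisors in the same way. It also allows a boundary and gives the explicit estimate (5) below, whose coefficients do not depend on the cover.

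The idea of climbing the Frobenius towers of both curves is taken from [P] and [HZ2]; for Frobenius descent see also [BP, §6.1]. Measuring pluricanonical forms against logarithmic forms is standard, as in [MN] and [T]. The identities (3) and (4) are a local form of the canonical class computation for inseparable maps in [RS]. No result of these papers is used in the proof.

## 2. Log discrepancies in terms of forms

This section fixes notation and recalls standard facts. Put $F=k(X)$, and let $m$ be its transcendence degree over $K$. All finite extensions are taken inside a fixed algebraic closure $\overline F$. We write $\operatorname{dlog}a=da/a$.

### Base change

Since $f$ is flat with geometrically integral generic fibre, $X_L$ is integral, with function field $FL=F\otimes_KL$. It is finite and flat over $X$, hence $S_2$. Let $U\subset X$ be the smooth locus of $f$. Then $U_L$ is smooth over $C_L$, and its complement in $X_L$ has codimension at least two. So $X_L$ is normal by Serre's criterion.

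The line bundle $\Omega^m_{U_L/C_L}$ is the pullback of $\Omega^m_{U/C}$. Hence $K_{X_L/C_L}+\Delta_L$ is the pullback of $K_{X/C}+\Delta$, and in particular it is $\mathbb Q$-Cartier.

### Valuations

A valuation of a function field over $k$ is *divisorial* if it equals $\lambda\operatorname{ord}_E$ for a real number $\lambda>0$ and a prime divisor $E$ on a normal model. If it has a centre on a pair $(V,B)$, its log discrepancy is
$$A_{V,B}(\lambda\operatorname{ord}_E)=\lambda\,\bigl(a(E;V,B)+1\bigr).$$
By Zariski's criterion [KM, Lemma 2.45], a discrete valuation is divisorial exactly when the transcendence degree of its residue field is one less than that of the function field. Divisoriality is therefore preserved by extension and restriction along finite field extensions.

Call a real valuation $w$ of $\overline F$ a *test valuation* if $w|_F$ is divisorial and has a centre on $X$. Valuations extend to algebraic extensions, and $X_L\to X$ is finite. So the restrictions of test valuations to $FL$ are exactly the positive multiples of the valuations $\operatorname{ord}_D$, where $D$ is a divisor over $X_L$. Put
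$$A(L)=A_w(L)=\min_{c\in C_L\text{ closed}}A_{X_L,\ \Delta_L+X_{L,c}}(w|_{FL}).$$
Thus **the family is locally stable over $L$ if and only if $A_w(L)\ge0$ for every test valuation $w$.**

Fix a test valuation $w$ from now on. The minimum defining $A(L)$ is attained at any closed point $c$ in the closure of the centre of $w$ on $C_L$. We call a uniformizer $t\in L$ at such a point a *parameter* of $L$. If $t$ is a parameter of $L$, then $t^{1/p}$ is a parameter of $L^{1/p}=L(t^{1/p})$.

### Logarithmic forms

Let $M/F$ be finite. Write the valuation ring of $w|_M$ as $R=\mathcal O_{Y,E}$, and let $\pi$ be a uniformizer. Set
$$\Lambda_M=\sum_{a\in M^\times}R\operatorname{dlog}a\ \subset\ \Omega^1_{M/k}.$$
Every $a\in M^\times$ is a unit times a power of $\pi$, so $\Lambda_M$ is generated by $dR$ and $\operatorname{dlog}\pi$. In other words, it is the stalk of $\Omega^1_Y(\log E)$ at the generic point of $E$, where both $Y$ and $E$ are smooth. It is free of rank $m+1$, and its determinant is the stalk of $\omega_Y(E)$.

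Choose a generator $\eta_0$ of $\det\Lambda_M$, and put $\ell_M(a\eta_0)=w(a)$ for $a\in M$, with $w(0)=+\infty$. By definition,
$$\ell_M(\operatorname{dlog}a_0\wedge\dots\wedge\operatorname{dlog}a_m)\ge0\qquad\text{for all }a_0,\dots,a_m\in M^\times.\tag{1}$$

Let $(V,B)$ be a pair with function field $M$ on which $w$ has a centre. Suppose that $h\,\eta^{\otimes r}$ generates $\mathcal O_V(r(K_V+B))$ at that centre, where $h\in M^\times$ and $\eta\in\Omega^{m+1}_{M/k}$. Then the definition of log discrepancy reads
$$A_{V,B}(w|_M)=w(h)/r+\ell_M(\eta).$$

### A formula for $A$

*Let $\theta\in\Omega^m_{FL/k}$ have nonzero image $\bar\theta$ in $\Omega^m_{FL/L}$. Then there is a real number $b$ such that*
$$A(L')=b+\ell_{FL'}(\operatorname{dlog}t'\wedge\theta)\tag{2}$$
*for every finite extension $L'/L$ and every parameter $t'$ of $L'$.*

Indeed, take $r\geq1$ with $r(K_{X_L/C_L}+\Delta_L)$ Cartier. Write a generator of the corresponding line bundle at the centre of $w$ as $h\,\bar\theta^{\otimes r}$, with $h\in(FL)^\times$. Its pullback is a local generator for $r(K_{X_{L'}/C_{L'}}+\Delta_{L'})$.

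If $t'$ is a uniformizer at $c'$, then $\operatorname{dlog}t'$ generates $\omega_{C_{L'}}(c')$ near $c'$. Hence $h\,(\operatorname{dlog}t'\wedge\theta)^{\otimes r}$ is a generator for $r(K_{X_{L'}}+\Delta_{L'}+X_{L',c'})$ at the centre of $w$, as one checks in codimension one on $U_{L'}$. This gives (2) with $b=w(h)/r$.

## 3. The inequality

**Lemma 3.** *For all finite extensions $K\subset L\subset L'$,*
$$p\,A(L^{1/p})\le A(L)+(p-1)\,A(L').$$

*Proof.* Let $t$ be a parameter of $L$, and put
$$u=t^{1/p},\qquad M=FL,\qquad N=FL^{1/p}=M(u).$$
The extension $N/M$ is purely inseparable of degree $p$.

*Step 1: choose coordinates.* Let $R\subset S$ be the valuation rings of $w$ in $M\subset N$. Then $S$ is the normalization of $R$ in $N$. By finiteness of normalization, it is free of rank $p$ over $R$.

If the ramification index is $p$, let $z$ be a uniformizer of $S$. If it is $1$, let $z\in S$ lift a generator of the residue field extension. In both cases $S=R[z]$ by Nakayama's lemma, and $S$ has a uniformizer lying in $R\cup\{z\}$. Hence $\Lambda_N$ is generated by $\operatorname{dlog}z$ and the forms $\operatorname{dlog}x$ with $x\in M^\times$.

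Since $S$ is local, this generating set contains a basis. The basis must contain $\operatorname{dlog}z$, because the other generators vanish in $\Omega^1_{N/M}\neq0$. So there are $x_1,\dots,x_m\in M^\times$ such that
$$\theta=\operatorname{dlog}x_1\wedge\dots\wedge\operatorname{dlog}x_m\qquad\text{satisfies}\qquad\ell_N(\operatorname{dlog}z\wedge\theta)=0.$$
The forms $\operatorname{dlog}x_j$ span the kernel of $\Omega^1_{N/k}\to\Omega^1_{N/M}$. Therefore $da\wedge\theta=0$ in $\Omega^{m+1}_{N/k}$ for every $a\in M$.

*Step 2: differentiate.* Put $y=z^p\in M$. Expand $u$ in powers of $z$, and raise the expansion to the $p$-th power:
$$u=\sum_{i=0}^{p-1}a_iz^i,\qquad t=\sum_{i=0}^{p-1}a_i^p\,y^i,\qquad a_i\in M.$$
Let $g=u^{-1}\sum_i i\,a_iz^i$. It is nonzero because $u\notin M$. Differentiating the first expansion in $N$, and using $da_i\wedge\theta=0$, gives
$$\operatorname{dlog}u\wedge\theta=g\,\operatorname{dlog}z\wedge\theta\qquad\text{in }\Omega^{m+1}_{N/k}.\tag{3}$$
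Differentiating the second in $M$, and using $d(a_i^p)=0$ and $i^p=i$, gives
$$\operatorname{dlog}t\wedge\theta=g^p\operatorname{dlog}y\wedge\theta\qquad\text{in }\Omega^{m+1}_{M/k}.\tag{4}$$

*Step 3: compare.* By (3) we have $du\wedge\theta\ne0$. So $\theta$ has nonzero image in $\Omega^m_{N/L^{1/p}}$, and hence in $\Omega^m_{M/L}$. We may therefore apply (2), with the same constant $b$, to the three extensions $L^{1/p}$, $L$ and $L'$ of $L$:
$$
\begin{aligned}
A(L^{1/p})&=b+w(g)&&\text{by (3)},\\
A(L)&\ge b+p\,w(g)&&\text{by (4) and (1)},\\
A(L')&\ge b&&\text{by (1)}.
\end{aligned}
$$
Thus $A(L)+(p-1)A(L')\ge pb+p\,w(g)=p\,A(L^{1/p})$. ∎

## 4. Proofs of the main results

**Proof of Theorem 1.** Let $L/K$ be finite, and let $w$ be a test valuation. The case $L'=L$ of Lemma 3 gives $A(L^{1/p})\le A(L)$. Iterating, we get $A(L^{1/p^n})\le A(L)$ for all $n\geq 0$. Lemma 3 applied to $K^{1/p^n}\subset L^{1/p^n}$ now gives
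$$p\,A(K^{1/p^{n+1}})\le A(K^{1/p^n})+(p-1)\,A(L).$$
By induction on $n$,
$$A(K^{1/p^n})\le p^{-n}A(K)+(1-p^{-n})\,A(L).\tag{5}$$
By hypothesis, the left side is nonnegative for all $n\ge1$. Letting $n\to\infty$ gives $A(L)\ge0$. Since $w$ was arbitrary, the family is locally stable over $L$. ∎

**Proof of Corollary 2.** A family of pairs in the sense of [BP, §2.1] is flat and separated, with geometrically connected and geometrically reduced fibres. It is *strongly locally stable* if:

- (a) $(X,\Delta+X_c)$ is log canonical for all closed points $c\in C$;
- (b) the generic fibre, with its boundary, is geometrically log canonical;
- (c) the closed fibres are demi-normal, with separable nodes if $p=2$.

By (a), $X$ is normal and $K_X+\Delta$ is $\mathbb Q$-Cartier. The generic fibre is geometrically connected and, by (b), geometrically normal. It is therefore geometrically integral and smooth in codimension one. The closed fibres are reduced, hence generically smooth. So $(*)$ holds, and Theorem 1 with $L=k(C')$ gives (a) for the base change.

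Flatness and separatedness are preserved by base change. Conditions (b) and (c), and the conditions on fibres and boundary in the definition of a family of pairs, are also preserved, since the geometric fibres do not change. ∎

For technical convenience, [BP] also includes closedness of $f$ in the word "family". We never use this convention. Closedness passes to the base change when $f$ is proper. It also does so in the setting of [P, §5], where $C'\to C$ is a finite morphism of germs and hence a homeomorphism.

**Remark 4 (the theorem of Hu and Zong).** Theorem 1 also contains the nontrivial implication of [HZ2, Theorem 1.1]. There $\Delta=0$, the generic fibre is geometrically integral, and the family is locally stable over $K^{1/p^n}$ for all $n\ge0$. Only the smoothness condition in $(*)$ needs checking.

Log canonicity forces the closed fibre to be generically reduced, which gives smoothness at vertical points of codimension one. At horizontal points it follows from the normality of $X_{K^{1/p}}$, because a Noetherian local $K$-algebra is geometrically regular if its base change to $K^{1/p}$ is regular [St, Tag 07E5].

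**Remark 5 (a statement for each valuation).** Inequality (5) and the monotonicity of $A(K^{1/p^n})$ use only $(*)$. So, with no log canonicity assumption, every test valuation satisfies
$$\inf_{L/K\text{ finite}}A(L)=\lim_{n\to\infty}A(K^{1/p^n}).$$
Moreover, if $A(L)<0$, then (5) shows that $A(K^{1/p^n})<0$ as soon as $p^n>1+A(K)/|A(L)|$.
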